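\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\q{\mathfrak q}\def\el{\mathfrak l}
\def\f{\mathfrak f}\def\s{\mathfrak s}\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\def\fc{\mathfrak c}\def\fd{\mathfrak d}\def\fk{\mathfrak k}\def\m{\mathfrak m}
\def\n{\mathfrak n}\def\p{\mathfrak p}\def\fr{\mathfrak r}\def\ft{\mathfrak t}
\def\fu{\mathfrak u}\def\z{\mathfrak z}\def\so{\mathfrak{so}}\def\sll{\mathfrak{sl}}
\def\HH{\mathcal H}\def\DD{\mathcal D}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{\bf Locally homogeneous pseudoconvex\\ 2-nondegenerate CR-hypersurfaces}
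\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In complex analysis a positivity condition often makes it possible to describe all homogeneous objects of a given kind. Every homogeneous bounded domain is an affinely homogeneous Siegel domain \cite{VGPS}, and every homogeneous K\"ahler manifold is built from such a domain, a flat manifold and a flag manifold \cite{DN}. In this paper we prove a theorem of this kind for Levi degenerate real hypersurfaces. The positivity condition is pseudoconvexity.

Locally homogeneous hypersurfaces have been classified in $\C^2$ \cite{C} and in $\C^3$, see \cite{FK,KL} and the references there. The compact Levi nondegenerate ones are known in all dimensions \cite{AHR,AS}. For the degenerate case, Fels \cite{F} showed how the higher order Levi forms can be read off a CR-algebra. Fels and Kaup \cite{FK} then proved that every homogeneous 2-nondegenerate hypersurface in $\C^3$ is a tube over an affinely homogeneous surface. All these hypersurfaces are pseudoconvex, since their Levi form has rank one. In $\C^4$ the 3-nondegenerate case is settled in \cite{KS}. For 2-nondegenerate hypersurfaces beyond $\C^3$, the results we are aware of concern special orbits \cite{KZ} or maximally symmetric models \cite{Sy,SZ2}, and \cite{KS} records that the classification is incomplete already in $\C^4$.

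Our main result, Theorem \ref{main}, describes the pseudoconvex 2-nondegenerate homogeneous hypersurfaces in every dimension, with no assumption on the Levi kernel or on the transitive group. They fall into four families:
\begin{itemize}
\item[(A)] graphs of potentials of invariant semipositive forms on homogeneous K\"ahler manifolds;
\item[(B)] affinely homogeneous hypersurfaces $\im w-\Phi(z,z)\in\Sigma$;
\item[(C)] certain orbits of real semisimple groups in projective bundles over flag manifolds;
\item[(D)] extensions of some of these orbits by Heisenberg groups.
\end{itemize}
As with the theorems on bounded domains and K\"ahler manifolds, the data entering the families, for instance the affinely homogeneous convex hypersurfaces $\Sigma$, are not enumerated. Hypersurfaces of nondegeneracy order at least 3 are not treated.

The proof starts from the Levi leaves, which turn out to be homogeneous bounded domains. Their dilations multiply the contact form by a character $\lambda$. Unless $\lambda$ has one of two special forms, the hypersurface is of type (B). In the two remaining cases we pass to a strictly pseudoconvex core and move it by the Reeb flow in imaginary time until it degenerates.

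Several tools come from earlier work. The contact filtration is used as in \cite{Sa,KS}, and Levi leaves are viewed as submanifolds of a Lagrangian Grassmannian as in \cite{SZ1}. Flowing in imaginary time is the idea behind Grauert tubes \cite{LS} and nilpotent orbits of Hodge structures \cite{Sch}. Family (C) is a noncompact relative of the non-primitive manifolds of \cite{AS}, and (D) imitates Kuga fibre spaces \cite{Sat}.

The paper is organized as follows. Section 2 introduces the four families and states the theorem. Section 3 collects facts on CR-algebras and positive Lagrangian subspaces. The Levi leaves are studied in Section 4, and the character $\lambda$ in Section 5. Section 6 determines the possible cores, and Section 7 recovers the hypersurface from its core.

\section{Four families of homogeneous hypersurfaces}

\head{General notation.}
Manifolds are real-analytic, and equivalence means local biholomorphic equivalence. A hypersurface is {\it pseudoconvex} if its Levi form is semidefinite. Lie algebras are denoted by fraktur letters, and complex conjugation by $\sigma$. A semisimple operator is {\it hyperbolic} or {\it elliptic} if its eigenvalues are real or imaginary. A linear Lie algebra is {\it compact} if it preserves a scalar product. Levi factors are always chosen stable under the torus in use.

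\head{Two structure theorems.}
We use the following results.

(DN) A homogeneous K\"ahler manifold is a holomorphic fibre bundle over a homogeneous bounded domain. The fibre, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a flag manifold \cite{DN}.

(PS) The identity component of a real algebraic group is the product of a compact and a maximal triangular subgroup \cite{V1}. The automorphism group of a homogeneous bounded domain $\DD$ is locally algebraic. If an algebraic group acts transitively on $\DD$, a maximal triangular subgroup induces a simply transitive group, whose Lie algebra $\s$ has the following structure \cite{PS,VGPS}. It is spanned by commuting elements $A_1,\dots,A_\rho$, with dual basis $e_j$, and by weight spaces $\s^\beta$ for $\beta=2e_j,\ e_j,\ e_j\pm e_k$ ($j<k$). We have $\s^{2e_j}=\R E_j$ and $[E_k,\s^{e_j-e_k}]=\s^{e_j+e_k}$. For $\beta=e_j,\,e_j\pm e_k$ the bracket $\s^\beta\times\s^{2e_j-\beta}\to\R E_j$ is nondegenerate. The spaces $\s_1=\sum\s^{e_j}$ and $\s_2=\sum_{j\le k}\s^{e_j+e_k}$ are the translations of the Siegel realization. The fields $A_j+iE_j$ vanish at the base point and have eigenvalues in $\{0,1,2\}$ there. Their sum has eigenvalues in $\{1,2\}$.

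\head{(A) K\"ahler type.}
Let $X$ be a K\"ahler manifold, homogeneous under a group $G$. Let $\varphi$ be a local potential of a $G$-invariant closed semipositive $(1,1)$-form. Put $M=\{\im w=\varphi(x)\}$.

\head{(B) Siegel type.}
Let $V$ be a real and $U$ a complex vector space, $\Phi:U\times U\to V^\C$ a Hermitian map, and $\Sigma\subset V$ a hypersurface. Put
\[
M=\{(w,z)\in V^\C\times U:\ \im w-\Phi(z,z)\in\Sigma\}.
\]
We require $\Sigma$ to be an orbit of a group of affine maps $v\mapsto av+b$ such that $a\Phi(z,z)=\Phi(a'z,a'z)$ for some $a'\in\mathrm{GL}(U)$. For a conormal $p$ of $\Sigma$, both $p\circ\Phi$ and the second fundamental form must be positive semidefinite. For $U=0$ these are tubes.

\head{(C) Quadric bundles.}
Let $G$ be a real form of a complex semisimple group $L$. Let $R\subset L$ be a parabolic subgroup such that $\fr\cap\g$ is a real form of a Levi factor of $\fr$ and is the sum of $\so(2,k-1)$, $k\ge2$, and a compact ideal. Then $R$ acts on $\mathbb P^k$ through $\so(k+1,\C)$.

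Take orthonormal positive vectors $x,y_0\in\R^{2,k-1}$. Let $\varpi$ be the weight of $x+iy_0$ for a compact Cartan subalgebra. We require that every root $\alpha$ of the nilradical of $\fr$ satisfies
\begin{equation}\label{sign}
(\alpha,\varpi)\ge0\ \text{ if $\alpha$ is noncompact},\qquad (\alpha,\varpi)\le0\ \text{ if $\alpha$ is compact}.
\end{equation}
For $y\perp x$ with $\langle y,y_0\rangle>0$ and $0\le\langle y,y\rangle<1$, put
\[
M=G\cdot[x+iy]\subset L\times_R\mathbb P^k .
\]
An example is $G=\mathrm{SU}(p,q)$ with $R$ block triangular of type $(p-2,4,q-2)$. The middle block gives $\mathfrak{su}(2,2)=\so(2,4)$.

\head{(D) Heisenberg extensions.}
In (C) let $k=3$ and $G=G_0\times\mathrm{SL}_2(\R)$, where the second factor is one of the two factors of $\so(2,2)$. Near a generic point, straighten a nilpotent element of this factor to $\partial_w$. The hypersurface becomes $\im w=\varphi(x_0)$, where $\varphi$ is plurisubharmonic on a complex manifold $X_0$ that is locally homogeneous under $G_0\times\R^+$.

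Let $X$ be a complex manifold, locally homogeneous under a group that maps onto $G_0\times\R^+$ and into $\mathrm{Sp}(m,\R)$. Let $\pi:X\to X_0$ and $\tau:X\to\{\tau=\tau^t,\ \im\tau>0\}$ be equivariant holomorphic maps. Put
\[
M=\{\im w=\varphi(\pi(x))+(\im\zeta)^t(\im\tau(x))^{-1}\im\zeta\}\subset\C\times X\times\C^m .
\]

\begin{theorem}\label{main}
Every locally homogeneous, pseudoconvex, 2-nondegenerate real hypersurface, in any dimension, is equivalent to a hypersurface of type {\rm(A)}, {\rm(B)}, {\rm(C)} or {\rm(D)}. Conversely, all hypersurfaces of these types are locally homogeneous and pseudoconvex.
\end{theorem}

\begin{proof}[Proof of the converse]
In (A) the group changes $\varphi$ by pluriharmonic functions, which are absorbed by $w$. In (B) use the given affine maps and the translations $(w,z)\mapsto(w+b+2i\Phi(z,u)+i\Phi(u,u),z+u)$. In both cases the Levi form is visibly semidefinite.

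In (C) the conormal is the functional $v\mapsto\langle vx,y\rangle$ on $\so(2,k-1)$, extended by zero. The Levi form is the orthogonal sum of that of the fibre and a form on the nilradical of $\fr$. The first is definite for $0<\langle y,y\rangle<1$. The second is linear in $y$ and equivariant under the stabilizer of $x$, so it suffices to examine $y=y_0$. There its value on a root vector is a positive multiple of $\pm(\alpha,\varpi)$, with the sign $+$ for noncompact roots, as in the fibre. Thus $M$ is pseudoconvex if and only if \eqref{sign} holds.

In (D) the last summand is convex in $(\im\zeta,\im\tau)$, hence plurisubharmonic. It changes by pluriharmonic functions under $\mathrm{Sp}(m,\R)\ltimes\R^{2m}$, and a rescaling of $\varphi$ is matched by a rescaling of $\zeta$.
\end{proof}

The rest of the paper proves the first assertion.

\section{CR-algebras and positive Lagrangian subspaces}

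\head{The dictionary.}
Let $M$ be as in the theorem, $o\in M$, and $\g=\mathfrak{hol}(M,o)$. This algebra has finite dimension \cite{BER}, and $B$ denotes its Killing form. Let $\q\subset\el=\g^\C$ be the complex isotropy algebra and $\h=\g\cap\q$. The ambient manifold $Z$ is modelled on $\el/\q$.

Choose $\theta\in\g^*$ with complexified kernel $\q+\sigma\q$. Put $\omega(x,y)=\theta([x,y])$ and $\ell(x)=i\omega(x,\sigma x)$, and fix the sign of $\theta$ by $\ell\ge0$ on $\q$. The radical $\f$ of $\omega$ on $\ker\theta$ is a subalgebra. It has a character $\mu$, given by $\omega(x,\cdot)=\mu(x)\theta$.

The space $W=\ker\theta/\f$ is symplectic. The image $\Lambda\subset W^\C$ of $\q$ is a {\it positive Lagrangian}, that is, $\ell$ is positive definite on it. Sections 4 and 5 of \cite{F} give the following.
\begin{itemize}
\item[(F1)] $\q\cap\f^\C$ is the stabilizer of $\Lambda$ in $\f^\C$, and $\f^\C=\f+(\q\cap\f^\C)\ne\q\cap\f^\C$.
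\item[(F2)] If $\g'\subset\g$ is transitive, $\ker\theta$ contains no nonzero ideal of $\g'$.
\item[(F3)] A derivation of such a $\g'$ that preserves $\q\cap\g'^{\,\C}$ is induced by an element of $\h$.
\end{itemize}

\begin{lemma}\label{curve}
Let $\Lambda$ be a positive Lagrangian for a symplectic space $W$, and let $T\in\mathfrak{sp}(W)$. Let $I\ni0$ be the largest interval on which $\Lambda(s)=e^{isT}\Lambda$ is positive.
\begin{itemize}
\item[(i)] $I=\R$ only if $T\Lambda\subset\Lambda$.
\item[(ii)] At a finite endpoint $s_*$, the space $\Lambda(s_*)\cap W$ is nonzero. On it $\omega(Tx,x)$ is positive definite at an upper and negative definite at a lower endpoint.
\item[(iii)] If $I$ is unbounded, then $\|e^{sT}\|=O(|s|)$. If moreover $T$ is nilpotent, then $T^2=0$ and $\omega(Tx,x)$ is definite on $W/\ker T$.
\item[(iv)] If $T^2=0$, then $\Lambda+\ker T^\C=W^\C$, and $\Lambda\cap\ker T^\C$ maps isomorphically onto a positive Lagrangian for $\ker T/TW$.
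\item[(v)] If $T$ is elliptic and $I=(s_*,\infty)$, then $\Lambda(\infty)$ exists and is positive. Over it $\Lambda(s)$ is the graph of $e^{-\kappa s}c+o(e^{-\kappa s})$, where $\kappa>0$ and $[T,c]=i\kappa c\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive Lagrangians form Siegel's bounded domain, and $\zeta\mapsto e^{\zeta T}\Lambda$ maps the strip $\im\zeta\in I$ holomorphically into it. Liouville's theorem gives (i).

ad (ii): The kernel of $\ell$ on a semipositive Lagrangian is spanned by its real vectors. Near $is_*$ write our Lagrangians as graphs of symmetric matrices $S(\zeta)$. For a real vector $x=(v,S(is_*)v)$, the function $v^tS(\zeta)v$ is real at $is_*$ and has positive imaginary part on a half-disc. So its derivative $\pm\omega(Tx,x)$ is nonzero. The sign follows from $\ell(e^{isT}x)=-2s\,\omega(Tx,x)+O(s^2)$.

ad (iv): $TW$ is real and isotropic, so its complexification meets $\Lambda$ trivially. Now take orthogonal spaces.

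ad (iii): The Kobayashi distance from $\Lambda$ to $g\Lambda$ is $\log\|g\|$, so the Schwarz lemma gives the estimate. For $T^2=0$ use (iv) and $\ell(e^{isT}x)=\ell(x)-2s\,\omega(Tx,\sigma x)$.

ad (v): Centre the bounded domain at a fixed point of $e^{\R T}$. The curve becomes a finite sum $\sum e^{i\kappa\zeta}c_\kappa$, with all $\kappa\ge0$ by boundedness. The term $c_0$ is its mean over real $\zeta$, hence has norm less than one.
\end{proof}

\begin{lemma}\label{crit}
Suppose that a transitive subalgebra $\g'$ has ideals $\fb\subset\fu$ with $[\fu,\fu]\subset\fb$ and $[\fu,\fb]=0$. Put $\q_u=\q\cap\fu^\C$, and assume that
\[
\el=\q+\fu^\C,\qquad \fu^\C=\fb^\C\oplus\q_u\oplus\sigma\q_u .
\]
Then $M$ is of type {\rm(B)}.
\end{lemma}

\begin{proof}
We may assume $\g'=\g$. The abelian algebra $\fb^\C\oplus\q_u$ is normalized by $\q$ and $\fu^\C$, so it is an ideal. Its conjugate is an abelian ideal complementary to $\q$. Hence $Z$ has affine coordinates $(w,z)\in\fb^\C\oplus\sigma\q_u$ in which $\el$ acts affinely.

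The $\fu$-orbits are the level sets of $\im w-\Phi(z,z)$, where $2i\Phi(z,u)=[\sigma u,z]$. The stabilizer of $\{z=0\}$ spans $\g$ together with $\fu$ and permutes these level sets. It therefore acts as required in (B).
\end{proof}

\section{The Levi leaves}

\head{The leaves are bounded domains.}
By (F1) the $\f$-orbit $\DD$ of $\Lambda$ is a complex submanifold of Siegel's domain, of positive dimension. By (DN) it is a homogeneous bounded domain.

\begin{lemma}\label{leaf}
The algebra $\ad\f\subset\mathfrak{gl}(\g)$ is algebraic. The elements of {\rm(PS)} lift to a basis $A_j$ of a split torus $\fa\subset\f$ and to weight vectors $E_j\in\f$, with $A_j+iE_j\in\q$.

Put $\lambda=\frac12\mu|_\fa$. Then $W$ is the sum of spaces $W_0$ and $W_{\pm j}\ne0$ of weights $\lambda$ and $\lambda\pm e_j$. The element $E_j$ maps $W_{-j}$ isomorphically onto $W_j$ and kills the other summands, and $\theta([y,[y,E_j]])>0$ for $0\ne y\in W_{-j}$.
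\end{lemma}

\begin{proof}
The algebraic hull of the image of $\f$ in $\mathfrak{aut}(\DD)$ contains $\s$, and $[\s,\s]^\C$ is transitive. A linear Lie algebra has the same commutator algebra as its hull. Hence $\f^\C=(\q\cap\f^\C)+[\f,\f]^\C$. So every element of the hull of $\ad\f$ preserves $\q$ after subtracting an element of $\ad\f$. It lies in $\ad\f$ by (F3). The lifts now exist by (PS).

Let $(A',E')$ be a sum of some of the pairs $(A_j,E_j)$. The Lagrangian $\Lambda'=e^{iE'/2}\Lambda$ is $A'$-stable. For $s>0$, the Lagrangian $e^{-isE'}\Lambda'$ lies in the $A'$-orbit of $\Lambda$ and is positive. By Lemma \ref{curve}, the operator $A'-\lambda(A')$ equals $-1$ on $W/\ker E'$ and $1$ on $E'W$. On $\ker E'/E'W$ it preserves a positive Lagrangian, so it vanishes there. Apply this to single pairs and to sums of two.
\end{proof}

Write $A=\sum A_j$, $E=\sum E_j$, $|\lambda|=\lambda(A)$ and $W_\pm=\sum_jW_{\pm j}$. The algebra
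\[
\q_0=e^{(i/2)\ad E}\q
\]
contains $\fa$. Its image in $W^\C$ is $W_-^\C\oplus(\Lambda\cap W_0^\C)$. The quotient $\f^\C/(\q_0\cap\f^\C)$ consists of $\s_2^\C$ and half of $\s_1^\C$.

\head{The contact filtration.}
The chain $\g\supset\ker\theta\supset\f\supset\f^1$, where $\f^1\subset\h$ is the kernel of the action on $W$, continues to the contact filtration \cite{Sa,KS}. The graded algebra $\bar\g=\gr\g$ is an algebra of polynomial contact Hamiltonians in the variables $W$ and one further variable $x_0$ of order two. The constant $\Theta=1$ spans $\g/\ker\theta$, and $\ad\Theta$ is a multiple of $\partial/\partial x_0$. Every nonzero ideal of $\bar\g$ contains $\Theta$. The elements of order at least 3 come from $\f^1$, so they vanish on $\Lambda$.

\begin{prop}\label{big}
If $\mu(\h)\ne0$ or $|\lambda|\ge1$, then $M$ is of type {\rm(B)}.
\end{prop}

\begin{proof}
In the first case a maximal split torus of $\f$ meets $\h$ in a line on which $\mu\ne0$. We can then change $A_1$ so that $|\lambda|=1$. So let $|\lambda|\ge1$, and grade $\g$ by $A$. The subalgebra $\g_{\ge0}$ is transitive.

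A monomial of order $n$ with $a$ factors from $W_+$ and $b$ factors from $W_-$ has weight $(2-n)|\lambda|+a-b$. If $n\ge3$ and this is positive, then all factors lie in $W_+$, except for at most one in $W_0$. A nonzero real combination of such monomials does not vanish on $\Lambda$. Hence $\f_{>0}=\s_1\oplus\s_2$.

Let $\fu$ consist of the elements of $\g_{>0}$ without component in $W_-$. Comparing weights, $\fu$ is an ideal of $\g_{\ge0}$ and commutes with $E$. The ideal $\fb$ generated by $E$ is therefore central in $\fu$. It contains $\s_2$, $\g_{|\lambda|+1}$ and $\g_{2|\lambda|}$, hence $[\fu,\fu]$. It is not larger, since the brackets on $W_0$ and on $\s_1$ are nondegenerate. The description of $\q_0$ now gives the hypotheses of Lemma \ref{crit}.
\end{proof}

From now on we assume that $\mu(\h)=0$ and $|\lambda|<1$.

\begin{lemma}\label{cubic}
Let $C$ be a real cubic form on $W$ that vanishes on $\Lambda$ and whose derivatives are nilpotent elements of $\mathfrak{sp}(W)$. Then $C=0$.
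\end{lemma}

\begin{proof}
For the complex structure given by $\Lambda$, the form $C$ has type $(2,1)+(1,2)$. A quadratic form $S$, regarded as an element of $\mathfrak{sp}(W)$, satisfies $\operatorname{tr}S^2=|S^{2,0}+S^{0,2}|^2-|S^{1,1}|^2$. Summing over the derivatives of $C$ along an orthonormal basis gives $0=(\frac13-\frac23)|C|^2$.
\end{proof}

Grade $\bar\g$ by $\mathbb Z^{\rho+1}$, giving $\Theta$, $W_0$, $W_{\pm j}$ the weights $2e_0$, $e_0$, $e_0\pm e_j$. The $\fa$-weights of $\g$ are the weights of $\bar\g$ modulo
\[
\nu=e_0-\lambda .
\]
The {\it degree} of a weight is the sum of its coordinates. The degree of $\nu$ is positive. The weights $e_a+e_b$, $e_a$, and $e_a-e_b$ with $a<b$ are called positive.

\begin{prop}\label{weights}
The zero weight space of $\bar\g$ is the sum of $\fa$ and a compact algebra. Every other weight is positive or the opposite of a positive one. A negative weight space meets $\rad\bar\g$ trivially, and its weight is orthogonal to $\nu$. Negative weights involving $e_0$ have the form $e_l-e_0$. Weights of negative degree involve only indices from
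\[
\HH=\{j\ge1:\ -2e_j\text{ is a weight}\}.
\]
\end{prop}

\begin{proof}
The algebraic algebra $\f/\f^1$ has the maximal triangular subalgebra $\s$. So its remaining nonzero weights are negative roots of a Levi factor.

Consider next the centralizer of $\Theta$ modulo $\Theta$. A graded Levi factor of it has order 2. Otherwise it would contain a triple $(w,h,C)$ with $w\in W$. Then $h\in\mathfrak{sp}(W)$ would have nonnegative eigenvalues on $W\subset\ker\ad w$, one of them equal to 2, which is impossible. So its cubic elements lie in the radical and have nilpotent derivatives. By Lemma \ref{cubic} they vanish. Thus $\ad\Theta$ is injective in order at least 3.

The grading by order is not inner, because $\mu(\h)=0$. So $\bar\g$ is not semisimple, and the ideal $\mathfrak i$ generated by $\Theta$ is central in the nilradical. A weight vector $C$ of order at least 3 is therefore not in the radical. Its weight is $-\beta$, where $\beta\in\{2e_0,e_0,e_0\pm e_l\}$ is a root of a Levi factor. In the first two cases the reflection in $\beta$ would give $\mathfrak i$ the weight $-2e_0$. For $\beta=e_0+e_l$, the vector $y=[C,\Theta]\in\mathfrak i\cap W_{-l}$ would satisfy $[y,[y,E_l]]\ne0$. Both are impossible, so $\beta=e_0-e_l$.

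Finally let $\beta$ be any root of a Levi factor. Its coroot lies in $\fa=\ker\nu$. The $\beta$-strings through the weights $2e_a$ must be symmetric, and this forces the reflection in $\beta$ to be the Euclidean one. So $\beta\perp\nu$. If $\beta$ has nonzero degree, the reflection puts its indices into $\HH$.
\end{proof}

\section{The character of a leaf}

\begin{prop}\label{two}
Under our assumptions, $\lambda=0$ or $\lambda=-e_i$ for some $i$.
\end{prop}

\begin{proof}
Suppose not. Then no nonzero weight of $\bar\g$ is proportional to $\nu$, so the centralizer of $\fa$ in $\g$ is the sum of $\fa$ and a compact algebra. Let $\Delta$ be the set of nonzero weights of $\bar\g/\gr(\rad\g)$. It contains all negative weights and their opposites. Modulo $\nu$ it is the root system of $\g/\rad\g$, whose reflections preserve the $\fa$-weights of $\g$. In each case we shall reach a contradiction, usually with $\mu(\h)=0$.

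\head{Step 1: the case $\Delta=-\Delta$.}
Now $\Delta$ is the root system of a Levi factor of $\bar\g$, so some element of $\fa$ is positive on its positive roots. Hence $\g$ has a transitive triangular subalgebra $\g'=\fa\ltimes\n$ such that $\gr\n$ is the sum of the positive weight spaces. We have $\g'\cap\f=\s$. By (F2) a one-dimensional ideal of $\g'$ is spanned by a lift of $\Theta$.

Choose weight vectors $y_k\in\n$ that lift nonzero vectors of $W_{-k}$. Put $\eta_k=\theta\circ(\ad y_k)^2$ and $\eta=\sum\eta_k$. We claim that $\eta_k([E_i,\n])=0$.

Only a vector of weight $2e_k-2e_i$ that lifts a vector of $W$ can contribute. It exists only if $\lambda=2e_k-2e_i$ or $\lambda=2e_k-2e_i-e_l$, with $i\ne k$. Put $y=y_k$. Then $b=[E_i,y]\in\s\cap\n$ has weight $e_k$ or $e_k-e_l$. If $b\ne0$, choose $b'\in\s_1+\s_2$ with $[b,b']=E_k$. Since $b$ and $E_i$ annihilate $\theta$ and $[E_i,b']=0$, we get
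\[
0=\theta([y,[E_i,[y,[y,b']]]])=\theta([y,[b,[y,b']]])+\theta([y,[y,E_k]])=\tfrac32\,\eta_k(E_k),
\]
which is false. So $E_i$ commutes with $y$, and the claim follows.

The form $\eta([\cdot,\cdot])$ is nondegenerate on $\s$. By the claim, the orthogonal complement of $\s$ in $\g'/\R\Theta$ is stable under all $E_i$. Regard it as a splitting $W\to\g'/\R\Theta$ and take its $\fa$-equivariant component. We obtain a decomposition $\g'/\R\Theta=W\oplus\s$ that is stable under $\fa$ and all $E_i$. Apart from the action of $\s$, the bracket has three components
\[
S:\Lambda^2W\to W,\qquad c:\s\times W\to\s\cap\n,\qquad R:\Lambda^2W\to\s\cap\n .
\]
As tensors for $\mathfrak{sp}(W)$ they have weights $\lambda$, $\lambda$ and $2\lambda$. The tensors $S$ and $R$ are killed by all $E_i$. If they are nonzero, their weights therefore have nonnegative integral coordinates. So $S=0$, and $R=0$ unless $2\lambda=e_i$.

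By the Jacobi identity, $a\mapsto c(a,\cdot)$ is now a cocycle on $\s$. Its values are cubic forms with derivatives in $\s\cap\n$. Such forms are at least quadratic in $W_+$, so they have $A$-weight at least 1 as tensors. If $c\ne0$, then $|\lambda|\le0$, so $c$ vanishes on the centralizer $\s_0$ of $A$ in $\s$. It also vanishes on $E$, hence on $\s_2=[\s_0,E]$. For $a\in\s_1$ the form $c(a,\cdot)$ lies in $W_+^2W_-$ and is killed by $E$, so it vanishes on $\Lambda$. By Lemma \ref{cubic}, $c=0$.

Let $2\lambda=e_i$. By weights, $R$ vanishes on $W_-\times W_-$, $W_+\times W_+$ and $W_{-i}\times W_0$. The Jacobi identity says that the cyclic sum of $R(u,v)w$ is zero. So $R(W_{-j},W_0)$, which has weight $e_i-e_j$, kills $W_{-i}$ and is therefore zero. Applying $E$ gives $R(W_+,W_0)=0$. The remaining values lie in $\s_1$. By the same identity they kill $W_0$ or $W_-$, so they vanish too.

Thus $\g'$ is the semidirect product of $\s$ and a Heisenberg ideal. The spaces $W_-$ and $W_0$ have $A$-weights less than 1, and $\s_0\subset\q_0$. Hence $\q_0$ splits accordingly. The dilation of the Heisenberg ideal preserves $\q_0$ and $E$, so it preserves $\q$. By (F3) this contradicts $\mu(\h)=0$.

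\head{Step 2: the possibilities for $\nu$ if $\Delta\ne-\Delta$.}
Let $\beta\in\Delta$ with $-\beta\notin\Delta$. Then $\beta$ is positive, and $\beta+\gamma=\kappa\nu$ for some $\gamma\in\Delta$ and $\kappa\ne0$. If $\kappa$ were negative, $\gamma$ would be some $e_l-e_0$ and $\beta+\gamma$ would have degree at least 0. So $\kappa>0$.

Let $J=\{a\ge0:2e_a\notin\Delta\}$. For $a,b\in J$ we have $e_a+e_b\notin\Delta$. Call the indices outside $J\cup\HH$ exceptional. For an exceptional index $a$ we may take $\beta=2e_a$. Then $\nu_a\ge\nu_b$ for all $b\ne a$, with equality only if $\nu$ is proportional to $e_a+e_b$. This is excluded, so at most one index is exceptional. Moreover $0\in J$. Otherwise $\rad\g=0$, and both $0$ and any $j$ with $\lambda_j\ne0$ would be exceptional.

Suppose that no index is exceptional. The vector $\nu$ has no coordinates in $\HH$, and it is not proportional to $e_a$ or $e_a+e_b$. This leaves $\{\beta,\gamma\}=\{e_a,e_b-e_c\}$ with $a,b,c\in J$ and $c\ne a$. By reflection, $-2e_a+k(e_a+e_b-e_c)$ is a weight of $\bar\g$ for some $k$. Its $c$-th coordinate gives $k\le1$. So it has negative degree, against Proposition \ref{weights}.

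Let $i$ be exceptional and take $\beta=2e_i$. Then $\gamma$ is $e_0$, or $e_0+e_i$, or $e_0-e_l$ with $l\in J$. In the first two cases $2\lambda$ is $-4e_i$ or $-6e_i$, and its reflection is not a weight. Hence $\nu=e_0-e_l+2e_i$.

\head{Step 3: the case $\nu=e_0-e_l+2e_i$.}
Let $A'$ and $E'$ be the sums of the $A_a$ and $E_a$ over $a\in J\setminus\{0\}$. Then $\lambda(A')=1$. No $e_k-e_a$ with $k\notin J$ and $a\in J$ is a weight, since $E_k$ is not in the ideal generated by $E_a$. So $A'$ defines a grading $\g=\g_0\oplus\g_1\oplus\g_2$, and $e^{(i/2)\ad E'}\q=\q^0\oplus\q^1$.

The space $\q^1$ is abelian and has half the dimension of $\g_1^\C$. It is positive for the functional $N\theta+\sum_{a\in J\setminus\{0\}}E_a^*$ with $N$ large. It therefore defines a complex structure $j$ on $\g_1$.

Let $\mathfrak e$ be the algebra of derivations of $\fu=\g_1\oplus\g_2$ that preserve $\g_1$ and vanish on $\g_2$. It contains $j$, and conjugation by $j$ is a Cartan involution. So $\mathfrak e$ is reductive, and $j$ lies in the sum of the centre and the noncompact semisimple part $\mathfrak e'$. For $x\in\g_0$ let $x'\in\mathfrak e'$ induce the same derivation of $\mathfrak e'$ as $x$. Then $x''=\ad x|_\fu-x'$ commutes with $\mathfrak e'$ and with $j$.

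Let $\g_0\oplus\g_0$ act on $\fu$ by $(x,y)\mapsto x'+y''$. The CR-algebra
\[
\big((\g_0\oplus\g_0)\ltimes\fu,\ (\q^0\oplus\g_0^\C)\ltimes\q^1\big)
\]
contains ours diagonally and defines the same $Z$. At $o$ the element $(0,y)$ has the value $\pm\frac i2[y,E']$. This vector is tangent to $M$, because $\theta([y,E'])=0$. So the larger algebra has the same orbit $M$. Its element $(0,A_i)$ vanishes at $o$ and rescales $\theta$, which contradicts $\mu(\h)=0$.
\end{proof}

\section{The strictly pseudoconvex core}

In this section $\lambda=0$. Then $\mu=0$ and $\f^1=0$, and $\h$ is compact. Grade $\g=\g_{-2}\oplus\dots\oplus\g_2$ by $A$. Let $\fc$ be the centralizer of $A$ and $E$, and let $\z$ be the largest ideal of $\g_0$ in $\ker\theta$. Section 4 gives the following.
\begin{itemize}
\item[(C1)] The $\fa$-weights are among $0$, $\pm e_j$, $\pm e_j\pm e_k$. The form $\theta$ is supported on $\g_0$, and $\g_{\pm2}\subset\f$. The space $\f_{<0}$ and the $E_j$ with $j\in\HH$ generate a semisimple subalgebra.
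\item[(C2)] $\q_0=\el_{<0}\oplus\q^0\oplus\q^1$, where $\q^1$ is a positive Lagrangian in $\f_1^\C$ for $\sum E_j^*([\cdot,\cdot])$.
\item[(C3)] For $x\in\g_{-1}$ put $P_x=[x,[x,E]]\in\fc$. The form $\theta(P_x)$ is positive semidefinite with kernel $\f_{-1}\ne\g_{-1}$, and $\g_1=[E,\g_{-1}]+\f_1$.
\item[(C4)] If $w\in\g_1$ maps a complement of $\f_{-1}$ in $\g_{-1}$ into $\f_0$, then $w=0$.
\item[(C5)] $(\g_0,\q^0)$ defines a strictly pseudoconvex hypersurface $M_c$, the {\it core}, with isotropy $\f_0$. We have $\g_0=\fc+\z$, and $\fc$ acts compactly on $\g_{\pm2}$ and $\z$.
\end{itemize}
For (C5), note that $\f_0$ preserves a Riemannian metric on the core. So $\z\supset\s_0$ and $[\z,E]=\g_2$. The algebra $\fc$ preserves the convex cone $\exp(\z)E$ and its point $E$.

The compact ideal $\fc\cap\z$ is a direct summand of $\fc$, and we suppress it. Put $\q_c=\q\cap\fc^\C$ and $\h_c=\h\cap\fc$. The radical of $\omega$ on $\fc$ is $\h_c\oplus\R\xi$, where $\theta(\xi)=1$ and $B(\xi,\h_c)=0$. The {\it Reeb element} $\xi$ commutes with $\h_c$. Let $T=\ad\xi$, and let $I$ be the interval of Lemma \ref{curve} for the core.

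\begin{prop}\label{sas}
If $I=\R$, then $M$ is of type {\rm(A)}.
\end{prop}

\begin{proof}
$T$ preserves $\q_c$, hence $\Lambda$. By (F1) and (C2) it preserves $\q$. So $T=\ad y$ with $y\in\h_c$. From $B(y,y)=B(\xi,y)=0$ we see that $\xi$ is central. Thus $M=\{\im w=\varphi(x)\}$ over a homogeneous complex manifold $X$ with compact isotropy.

Along a leaf $\DD$, the normal bundle is $W^\C/\Lambda$. So the canonical bundle of $X$ restricts to $K_\DD\otimes\det\Lambda$, whose invariant metric has positive curvature. The curvature form of $K_X$ plus a large multiple of $i\partial\bar\partial\varphi$ is therefore an invariant K\"ahler form.
\end{proof}

\head{Focal orbits.}
Now let $s_*$ be a finite endpoint of $I$. Put
\[
\q_*=e^{is_*T}\q_c,\quad \fd=\fc\cap\q_*,\quad \mathfrak e=\fc\cap(\q_*+\sigma\q_*),\quad U=\mathfrak e/\fd,\quad V=\fc/\mathfrak e .
\]
Then $\dim V=1+\dim\fd/\h_c\ge2$. The space $U$ has a complex structure $j$, and $\theta([u,ju])$ is definite. Let $D=\langle\exp\fd\rangle$.

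The stabilizer of the line $\R\theta\subset V^*$ in $\fd$ is $\h_c$. Hence $D\theta$ is a level set of a function $H$, locally defined and homogeneous of degree one. The differential of $H$ at $\theta$ is $\xi$, and its Hessian along the level set is $-\omega(Tx,x)$, $x\in\fd$. By Lemma \ref{curve}, along the level set $H$ is strictly concave at an upper endpoint and strictly convex at a lower one.

\begin{prop}\label{core}
If $I\ne\R$, one of the following holds.
\begin{itemize}
\item[(a)] The core has ideals $\fb_c\subset\fu_c$ as in Lemma \ref{crit}, with $\xi\in\fb_c$ and $\fu_c$ acting nilpotently on $\g$. The stabilizers of $\xi$ and of $\theta|_{\fb_c}$ both equal $\h_c\ltimes\fu_c$.
\item[(b)] $\fc=(\R A_0\oplus\m)\ltimes\fu_c$, where $\m$ is compact and $\fu_c$ is a Heisenberg algebra with centre $\fb_c$ and dilation $A_0$. The algebra $\fu_c^\C$ is transitive, and $\R A_0\oplus\m$ fixes a point. In exponential coordinates at this point, $M_c$ is given by $\im w=\varphi_c(z)$ with a quadratic form $\varphi_c$. A conjugate of $\m$ lies in $\ker\theta$.
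\item[(c)] $M_c$ bounds a Grauert tube over a Euclidean or rank one symmetric space, and $\theta$ is conjugate to $-\theta$.
\item[(d)] One of the cases {\rm(d1)}, {\rm(d2)} of Lemma \ref{lor} occurs.
\end{itemize}
\end{prop}

The proof occupies the rest of this section.

\begin{lemma}\label{lower}
Let $s_*$ be a lower endpoint, and suppose that {\rm(c)} fails. Then $\fc$ is not semisimple, and $\fd$ preserves no nonzero semidefinite Hermitian form on $\fc^\C/\q_*$.
\end{lemma}

\begin{proof}
Suppose first that $\fd$ preserves a scalar product on $V$. Then $D\theta$ is a sphere. It contains $-\theta$, so $U=0$ and $\q_*=\fd^\C$. Thus $(\fc,\fd)$ defines a two-point homogeneous space. Such a space is Euclidean or symmetric of rank one \cite{Sz}, which is (c).

If $\fc$ is semisimple, $\theta$ is a multiple of $B(\xi,\cdot)$. The dual of $B$ then restricts to a nonzero multiple of $H^2$ on $V^*$. By convexity it is definite.

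Let $S\ge0$ be an invariant Hermitian form. If $S\ne0$ on $U$, the minimum of $|p([u,ju])|$ over $S(u,u)=1$ is a concave invariant function of $p$ near $\theta$. It is then a multiple of $H$, which is absurd. So $S$ descends to $V^\C$. It is constant on the hypersurface $D\xi\subset V$, whose second fundamental form is definite. Hence $S$ is zero or definite on $V$.
\end{proof}

\head{Upper endpoints.}
Here $-\log H$ has a positive definite Hessian, invariant under $D\times\R^+$. A simply connected homogeneous Hessian manifold is a convex domain \cite{Sh}. So $\Omega=\R^+D\theta$ is a convex cone. It contains no line, since $H$ is positive and concave.

The algebraic hull of $\ad\fd$ rescales $H$. Its elements that annihilate $\theta$ fix $\xi$, so they preserve $\q$ and lie in $\ad\h$. Hence the image of $\fd$ in $\mathfrak{gl}(V)$, together with the scalars, is algebraic. It therefore contains a maximal triangular subalgebra of $\mathfrak{aut}(\Omega)$.

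Vinberg's theory \cite{V2} now gives coordinates $\varepsilon_1,\dots,\varepsilon_r$, $r\ge2$, on the split torus with these properties.
\begin{itemize}
\item The weights of $V$ are $\varepsilon_a+\varepsilon_b$, and the weight $2\varepsilon_a$ is carried by a line $\R v_a$.
\item $\theta$ is supported on these lines, and $\xi\equiv\sum v_a$.
\item The weights of $\fd$ are $0$ and $\varepsilon_a-\varepsilon_b$.
\item $\fd$ meets the torus in $\ft=\ker\chi$, where all coordinates of $\chi$ are positive. The centralizer of $\ft$ in $\fd$ is the sum of $\ft$ and a compact algebra.
\end{itemize}
Since $\theta([u,ju])\ne0$, the weights of $U$ are among the $\varepsilon_a$.

Choose $\ft$-stable lifts, so that $\fc=\fd\oplus U\oplus V$. Brackets add weights up to subtracting nonnegative multiples of $\chi$. If no such correction occurs, (a) holds with $\fb_c=V$ and $\fu_c=U\oplus V$. Otherwise we may take $\chi$ primitive integral, of degree 2, 3 or 4. In degree 3 or 4 we have $\xi\in V$, and only $[V,V]$ and $[V,U]$ can be affected. As $\xi$ generates the $\fd$-module $V$, it then suffices to show $TV=TU=0$.

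{\it Degree 4.} Here $[V,U]=0$ and $[V,V]\subset\fd$. By weights $B(\xi,\xi)=0$, so $B(V,\fc)=0$ and $T$ is nilpotent. On $\fd/\h_c$ the operator $T^2$ is self-adjoint for the definite form $\omega(Tx,x)$, so it vanishes. Thus $TV\subset\h_c$. Since $B(T\fc,\h_c)=0$, we get $TV=0$.

{\it Degree 3.} Here $[V,V]\subset U$ and $[V,U]\subset\fd$. Suppose $B(\xi,U)\ne0$. Then $\chi=2\varepsilon_1+\varepsilon_2$ after renumbering, and $v_1\notin\rad\fc$. So $\ft$ is the Cartan subalgebra of an $\sll_2$. This is impossible, because $-4\varepsilon_1$ is a $\ft$-weight and $4\varepsilon_1$ is not.

Hence $U+V$ lies in the nilradical, and brackets of weight zero in $[V,U]$ vanish. Every possibly nonzero bracket of some $v_b$ with a weight vector of $V$ can be written as $[v_a,v]\in U^{\varepsilon_a}$, with $v$ of weight $\chi-\varepsilon_a$. But $v$ commutes with $U^{\varepsilon_a}$, hence with $v_a\in[U^{\varepsilon_a},U^{\varepsilon_a}]$. So $TV=0$. Then $\omega(TU,V)=0$, so $TU\subset\h_c$ and $TU=0$.

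{\it Degree 2.} Now $\chi=\varepsilon_1+\varepsilon_2$ and $H^2$ is a Lorentz form. The next lemma applies. Upper indices denote eigenvalues of $t$.

\begin{lemma}\label{lor}
Let $s_*$ be an upper endpoint. Suppose that $\fd$ acts on $V$, with compact kernel, as a subalgebra of $\so(1,k-1)$. Suppose that it contains a boost $t$ with eigenvalues $2,0,-2$, and all null rotations of weight 2. Let $\fc^{\rm ev}$ be the sum of the even eigenspaces, so that $\fc=\fc^{\rm ev}\oplus U^1\oplus U^{-1}$. Then {\rm(a)}, {\rm(c)} or one of the following holds.
\begin{itemize}
\item[(d1)] $\fc$ is semisimple, $\fc^{\rm ev}$ is the sum of $\so(2,k-1)$ and a compact ideal, and $\fc^{\rm ev}$ preserves $\q_*\cap U^\C$.
\item[(d2)] $t=h+h'$, where $h$ is the neutral element of a subalgebra $\sll_2\subset\fc^{\rm ev}$ that commutes with $h'$. The element $h'$ grades
\[
\fc=\fc_{[0]}\oplus\fc_{[1]}\oplus\R e,\qquad \fc_{[0]}=\sll_2\oplus U'\oplus\R h'\oplus\h_c ,
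\]
with $e$ of degree 2, $\theta(e)\ne0$ and $U'\subset U$. Both $\theta$ and $\q_*$ are invariant under $(-1)^{h'}$, and $\sll_2$ preserves $\q_*\cap U'^{\,\C}$. Modulo $\h_c+\fc_{[1]}$, the algebra $\fd$ is spanned by $t$ and $e'-e$, where $e'\in\sll_2$ has weight 2.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $(\fc^{\rm ev},\fd)$ defines a Lorentz manifold whose isotropy is transitive on the future unit timelike vectors. The curvature of timelike planes is therefore bounded, which implies constant curvature \cite[Ch.~8]{ON}. Up to a compact ideal, $\fc^{\rm ev}$ thus lies in the isometry algebra $\mathfrak i$ of a space form. By dimension $\fc^2=\mathfrak i^2$, and $\fc^{-2}\not\subset\fd$.

{\it Zero curvature.} The space $\fc^2$ contains the null translation $v_1$. Take $f\in\fc^{-2}\setminus\fd$. Either $f$ or $(\ad f)^2v_1$ is a nonzero multiple of the opposite null translation $v_2$. So $\fc^{\rm ev}$ contains the translation ideal $V$. As $B(V,\fc)=0$, it lies in the nilradical $\n$ of $\fc$, and $\n^0=V^0$.

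Suppose $U\not\subset\n$. Then there is a triple $(x',y,x)$ with $x\in U^{-1}$ and $y\in\fc^0$. Since $\fc^0$ is the sum of $\R t$, $\n^0$ and a compact algebra, $y=2t$. So $v_1$ has highest weight 4, and $v=(\ad x)^2v_1$ is a nonzero vector in $V^0$. For $n\in\fd^2$ we have $[n,v]=[[[n,x],x],v_1]$. This vanishes, because $B(t,[[n,x],x])=0$. But the null rotations have no common kernel in $V^0$.

Hence $U\subset\n$ and $[U^1,U^{-1}]\subset V^0$. The Jacobi identity gives $[[v_1,U^{-1}],U^1]=0$, so $[v_1,U]=0$. Likewise $[v_2,U]=0$, and therefore $[V,U]=0$. Then $[U,U]$ centralizes $V$ and lies in $\n$, so it lies in $V$. This is (a).

{\it Nonzero curvature.} The space $\mathfrak i^{-2}$ carries a definite or a Lorentz form. If $\fc^{-2}$ contains a non-null vector $f$, then $(\ad f)^2\mathfrak i^2=\mathfrak i^{-2}$, so $\fc^{\rm ev}\supset\mathfrak i$. An abelian ideal of $\fc$ would then lie in $\ker\theta$. So $\fc$ is semisimple.

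If $I$ has a lower endpoint, Lemma \ref{lower} gives (c). Otherwise the transvection $\xi'=v_1+v_2$, which equals $\xi$ modulo $\h_c$, is elliptic by Lemma \ref{curve}(iii). So $\mathfrak i=\so(2,k-1)$. Under $\langle v_1,t,v_2\rangle$ we have $U=\R^2\otimes U_0$, and $\omega|_U$ is the product of a symmetric and a skew form. Write
\[
\q_*\cap U^\C=u_+\otimes\Lambda_+\ \oplus\ u_-\otimes\Lambda_- ,
\]
where $u_\pm$ are the eigenvectors of $t$. Under $e^{is\xi'}$, $s\to-\infty$, this space has a positive limit by Lemma \ref{curve}(v). The limit contains $u\otimes(\Lambda_++\Lambda_-)$ for an eigenvector $u$ of $\xi'$. But $\ell$ has split signature on $u\otimes U_0^\C$. So $\Lambda_+=\Lambda_-$, which gives (d1).

In the remaining case $\fc^{-2}=\R f$ is a null line and $\mathfrak i=\so(2,k-1)$. Choose null vectors $e,e'\in\mathfrak i^2$ with $[e,f]=0$ and $e+e'\perp\fd^2$. Put $\sll_2=\langle e',h,f\rangle$ and $h'=t-h$. Then $h'$ defines the contact grading of $\mathfrak i$, and $\fc^{\rm ev}$ lies in its nonnegative part.

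As an $\sll_2$-module, $U$ is the sum of a space $U'$ of two-dimensional modules, on which $h'=0$, and of trivial modules, on which $h'=\pm1$. The value $-1$ does not occur, since the bracket $U^{-1}\times U^{-1}\to\R f$ is nondegenerate. The space $U'=U^{-1}+[e'-e,U^{-1}]$ and its $\omega$-orthogonal complement are $j$-stable. On $U'$ the structure $j$ commutes with $h$ and $e'$, hence with $\sll_2$. This gives (d2).
\end{proof}

\head{Half-lines.}
It remains to treat $I=(s_*,\infty)$, assuming that (c) fails. Lemma \ref{lower} gives $\fc^\C=\q_c+[\fc,\fc]^\C$. Also $\fc^\C=\fc+\q_c+\R i\xi$. So, modulo $\ad\fc$, every element $\delta$ of the algebraic hull of $\ad\fc$ is such that $\delta-irT$ preserves $\q$ for some real $r$.

Such a $\delta$ rescales $\theta$, and it rescales $\xi$ inversely. If $\delta\xi\ne0$, then $T$ is nilpotent. If $\delta\xi=0$, then $e^{irsT}\q_c=e^{s\delta}\q_c$ is positive for all $s$. So $r=0$ and $\delta\in\ad\h$. Thus the centralizer of $\xi$ in $\fc$ is algebraic, and $\fc$ itself is algebraic unless $T$ is nilpotent.

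The hyperbolic and nilpotent parts of $\xi$ annihilate $\theta$ and are $B$-orthogonal to $\h_c$. So they are multiples of $\xi$. By Lemma \ref{curve}(iii), $\xi$ is therefore nilpotent or elliptic. Both cases need the following consequence of (DN).

\begin{lemma}\label{K}
Let $\mathfrak v$ be an algebraic Lie algebra and $\theta\in\mathfrak v^*$. Let $\p\supset\mathfrak v_\theta^\C$ be an algebraic subalgebra such that $\p/\mathfrak v_\theta^\C$ is a positive Lagrangian. Fibre the resulting K\"ahler manifold over a bounded domain $\DD'$ by {\rm(DN)}. Let $\mathfrak v_F$ and $\p_F$ be the real and complex stabilizers of the fibre through the base point, and let $\C^m\times F_0$ be its universal cover.

Then the unipotent radical $\fu$ of $\mathfrak v_F$ acts as the translations of $\C^m$, and a reductive complement acts through a compact group. Every torus in $\p_F$ is conjugate into $\p$ under $\langle\exp\mathfrak v_F\rangle$.
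\end{lemma}

\begin{proof}
An invariant holomorphic vector field on $\DD'$ has constant length. It is complete in complex time, hence zero. So $\p_F$ is its own normalizer and is algebraic.

Hamiltonians map $\mathfrak v_F$ into the algebra of Killing potentials of $\C^m\times F_0$. If $y$ is semisimple (nilpotent), the nilpotent (semisimple) part of its image commutes with a transitive algebra, so it is constant. This proves the first assertion.

The algebra $\fu$ acts trivially on $\DD'$. It is the unipotent radical of the kernel of this action, hence an ideal. The real orbit in $P_F/(P\exp\fu^\C)$ is open and covered by $F_0$. So this space is a flag manifold on which the real group is transitive, and every torus has a fixed point in it. Finally, tori in $\p+\fu^\C$ are conjugate into $\p$ under $\exp\fu^\C=\exp\fu\,\exp(\p\cap\fu^\C)$.
\end{proof}

{\it Nilpotent $\xi$.} By Lemma \ref{curve} and $B(T\fc,\h_c)=0$, we have $T^2=0$ on $\fc$. So $\fb_c=\R\xi+T\fc$ is abelian, and by the Jacobson--Morozov theorem it lies in the nilradical. Let $\mathfrak v=\ker T|_\fc$ and $\p=(\q_c\cap\mathfrak v^\C)+\fb_c^\C$. The first summand is the normalizer of $\q_c$ in $\mathfrak v^\C$, so it is algebraic. Hence the character $\theta|_\p$ vanishes on all semisimple elements. By Lemma \ref{curve}(iv), Lemma \ref{K} applies.

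If $\DD'$ were not a point, $\p$ would contain a semisimple element $A'+iE'$ with $[A',E']=2E'$ and $4\theta(E')=\ell(A'+iE')>0$. So $\DD'$ is a point. Choose a reductive complement whose orbit is $F_0$. On it $\theta$ is invariant under a maximal torus and vanishes on that torus. So $\theta$ vanishes on the complement, and $F_0$ is a point too. Thus $\mathfrak v=\h_c\ltimes\fu_c$, where $\fu_c$ acts by translations with kernel $\fb_c$.

For $x\in\fc$ the element $y=[x,[x,\xi]]$ lies in $\mathfrak v$ and in the nilradical, hence in $\fu_c$. Its Hamiltonian on $\C^m$ is affine, and it has constant sign by Lemma \ref{curve}(iii). So it is constant, and $y\in\fb_c$. This shows that $\fb_c$ is an ideal.

It also shows that $\mathfrak v$ preserves the definite form $\omega(Tx,x)$ on $\fc/\mathfrak v\cong T\fc$. So $\fu_c$ centralizes $\fb_c$. Being the set of nilpotent elements in the centralizer of $\fb_c$, it is an ideal. Lemma \ref{curve}(iv) gives the rest of (a).

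{\it Elliptic $\xi$.} Let $\q_\infty=\lim e^{isT}\q_c$, and apply Lemma \ref{K} to $\fc$ and the normalizer $\p=\q_\infty+\C\xi$. The algebra $[\fu,\fu]$ lies in the compact isotropy algebra, so it vanishes. Then $\omega|_\fu=0$, which forces $m=0$ and $\fu=0$. Hence $\fc$ is the sum of a compact ideal and a transitive algebraic subalgebra of $\mathfrak{aut}(\DD')$.

Let $r$ be the rank of $\DD'$. We may assume that $\p$ contains the elements $y_a=A_a'+iE_a'$ of (PS). Since $\p$ is parabolic in $\p_F$, we may also assume that $y=\sum y_a$ has nonnegative eigenvalues on $\fc^\C/\q_\infty$. Taylor expansion at the base point of $\DD'$ shows that each $y_a$ has integral eigenvalues, and that those of $y$ on $\p$ are at most 1.

The leading term $c$ of Lemma \ref{curve}(v) is a cocycle on $\q_\infty$ with values in $\fc^\C/\q_\infty$, and $\theta\circ c=0$. It is not a coboundary. Indeed, a primitive could be taken of $T$-weight $i\kappa$. It would be $\omega$-orthogonal to $\q_\infty$, hence lie in $\q_\infty$.

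The algebra $\q_\infty$ acts trivially on its cohomology. So $y_a$ acts on the class of $c$ by $i\kappa\theta(y_a)$, whose real part $-\kappa\theta(E_a')$ is negative. We obtain $r$ negative integers whose sum is at least $-1$. Thus $r\le1$.

If $\fc$ were reductive, it would be semisimple, since $I\ne\R$. Lemma \ref{lower} excludes this. Hence $\DD'$ is a ball, and the image of $\fc$ lies in a minimal parabolic subalgebra. So $\fc=(\R A_0\oplus\m)\ltimes\fu_c$ as in (b). The adjoint action on $\fc/\fu_c$ is compact, so Lemma \ref{lower} gives $\fc^\C=\q_*+\fu_c^\C$. The algebraic subalgebra $\q_c$ therefore contains a conjugate of $\R A_0\oplus\m$, which yields the fixed point.

In exponential coordinates $M_c=\{\im w=\varphi_c(z)\}$. The algebra $\fu_c$ translates $z$ along a real subspace $N$, and the derivatives of $\varphi_c$ along $N$ are linear. After subtracting an $\m$-invariant quadratic form, $\varphi_c$ descends to the quotient by $N$. There it is homogeneous of degree two and $\m$-invariant, and $\R A_0\oplus\m$ has an open orbit. So it is a multiple of the squared norm.

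Finally, real isotropy algebras larger than $\h_c$ occur only over $N$, and there they contain a conjugate of $\m$. This applies to $\fd\subset\ker\theta$. So (b) holds, and Proposition \ref{core} is proved. \qed

\section{From the core to the hypersurface}

The arguments for cases (a)--(d) below use only (F2) and (C1)--(C5). Case (c) is impossible by (C3), because $\fc$ fixes $E$.

\head{Extending the ideals in cases (a) and (b).}
In both cases the stabilizer of $\theta|_{\fb_c}$ in $\fc$ is $\m'\ltimes\fu_c$, with a compact $\m'\subset\ker\theta$. By (C3) the function $\theta(e^{\ad b}P_x)$ of $b\in\fb_c$ is nonnegative. It is affine, hence constant. So $P_x\in\m'\ltimes\fu_c$.

We first remove $\f_{<0}$. Choose a Levi factor of $\g$ that contains the triples belonging to $\HH$, and grade it by $\sum_{j\in\HH}A_j$. Its part $S$ of degree $-1$ lies in $\g_{-1}$. The $P_x$ with $x\in S$ span an ideal in the centralizer of the sum of these triples, hence a reductive subalgebra. This subalgebra is conjugate into $\m'$, so $\dim S\le\dim\f_{-1}$ by (C3).

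Consequently the radical and the nonnegative part of the Levi factor form a transitive subalgebra. It contains $\g_{\ge0}$ and a complement of $\f_{<0}$ in $\g_{<0}$. We replace $\g$ by this subalgebra.

Now $\g_{-2}=0$, the form $\theta(P_x)$ is definite, and $E$ lies in the nilradical. So $P_x\in\fu_c$. The function $\theta(e^{\ad u}P_x)$ of $u\in\fu_c$ is again affine and nonnegative, so $P_x\in\fb_c$. It follows that $\fu_c$ preserves $\theta(P_x)$, and therefore centralizes $\g_{-1}$.

Let $\fb$ and $\fu$ be the largest ideals of $\g$ in $\fb_c+\z+\g_{>0}$ and in $\fu_c+\z+\g_{>0}$. By (F2) their parts of degree zero are $\fb_c$ and $\fu_c$, and $[\fu,\fu]\subset\fb$, $[\fu,\fb]=0$. Moreover $\fb$ contains $E$, hence $\g_2$ and $[E,\g_{-1}]$.

\begin{lemma}\label{deg1}
If $w\in\g_1$ and $[w,\g_{-1}]$ annihilates $\theta|_{\fb_c}$, then $w\in\fu$.
\end{lemma}

\begin{proof}
Associate with $b\in\fb$ the function $\theta(e^{\ad x}b)$ on $\g_{-1}$. On these functions $w$ acts, up to a constant factor, as the vector field $v(x)=[x,[x,w]]$. The action is nilpotent, and all linear functions occur. So the orbits of $v$ are polynomial curves. They lie in the level sets of $\theta(P_x)$, because $[w,E]=0$. Hence $v=0$.

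Now $e^{\ad x}w=w+[x,w]$ is nilpotent, and so is its lowest component $[x,w]$. Thus $[x,w]$ lies in $\fu_c+\z$ and centralizes $\g_{-1}$.
\end{proof}

\head{Case (a).}
Here $\xi\in\fb$, so $T^2=0$. Lemma \ref{deg1} gives $\fu\cap\f_1=\ker T|_{\f_1}$. Since $\fb$ is central in $\fu$, we also have $\fb\cap\f_1=T\f_1$. Apply Lemma \ref{curve}(iv) to $\q^1$. This verifies the hypotheses of Lemma \ref{crit} in degree 1, and they are clear in the other degrees. So $M$ is of type (B).

\head{Case (b).}
The element $A_0$ acts by 1 on $\g_{-1}$ and trivially on $\g_2$. By (C4) and Lemma \ref{deg1}, $A+A_0$ defines a grading $\g=\g^{(0)}\oplus\g^{(1)}\oplus\g^{(2)}$ with $\fu=\g^{(1)}\oplus\g^{(2)}$ and $\fb=\g^{(2)}$. Let $\p$ be the complex isotropy algebra at the fixed point in (b). It is graded by both $A$ and $A_0$.

Put $N=(\p+\sigma\p)\cap\el^{(1)}$. After a real conjugation, $\q_0=e^{i\ad(v+b)}\p$, where $b\in\fb_c$ and $v$ lies in an $\m$-stable complement of $N\cap\fc$ in $\fc^{(1)}$. The stabilizer of $v$ in $\R A_0\oplus\m$ is $\h_c$.

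Let $S=\p\cap\sigma\p\cap\el_1^{(0)}$. The equality $\f_1^\C=\q^1\oplus\sigma\q^1$ implies $\el_1^{(1)}\subset N+[v,S]$. So every $w\in\el_1^{(0)}$ can be changed by an element of $S$ to satisfy $[v,w]\in N$. Then $[v,[w,\g_{-1}]]\subset N$, so $[w,\g_{-1}]\subset\f_0^\C$. By (C4), $w=0$. Hence $\g^{(0)}\subset\p$.

Thus $Z$ has coordinates $(w,z)$ of weights $(2,1)$, with $w\in\fb^\C$, in which $\g^{(0)}$ acts by weighted homogeneous fields. The $\g$-orbit of the core is a graph $\im w=\varphi(z)$, and
\[
M=\{\im w-\varphi(z)\in\Sigma\},
\]
where $\Sigma$ is the $\g^{(0)}$-orbit of a multiple of $E$.

The function $\theta\circ\varphi$ is invariant under $A$, whose flow contracts the graph to the core. So it is the quadratic form coming from $\varphi_c$. By (F2) the $\g^{(0)}$-orbit of $\theta|_\fb$ spans $\fb^*$. Hence $\varphi$ is quadratic. After removing its pluriharmonic part, $M$ is of type (B).

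\head{Case (d).}
The form $\theta$ is an interior point of the convex cone spanned by $D\theta$. By (C3), $\f_{-1}$ is therefore $\fd$-stable. So $t$ normalizes the semisimple algebra in (C1). It fixes $A$ and $E$, so it acts there compactly, hence trivially.

On $\g_{-1}/\f_{-1}$ the eigenvalues of $t$ are $\pm1$, because $\theta$ is supported on $\fc^{\pm2}$. So $\f_{-1}$ is the even part of $\g_{-1}$, and the ideal of $\fc^{\rm ev}$ generated by $t$ centralizes it. This ideal then also centralizes $[E,\f_{-1}]$, which is the part of $\f_1$ with weights $e_j$, $j\in\HH$.

{\it Case} (d1). A nonzero abelian ideal of $\g$ would induce one of $\fc$, by (F2). So $\g$ is semisimple, and $\HH$ contains all indices. Thus $\q=\fk\oplus(\q\cap\so(k+1,\C))$, where $\fk$ is a subalgebra normalized by $\so(k+1,\C)$.

The algebra $\fr=\fk\oplus\so(k+1,\C)$ is parabolic, since a conjugate of it contains $\el_{<0}$ and a Borel subalgebra of $\el_0$. The form $\theta$ is dual to an elliptic element. So $\f$ is reductive and acts faithfully on $W$, and $\fk\cap\g\subset\h$ is compact. Also $\fr+\sigma\fr=\el$.

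The algebra $\fd$ fixes a positive vector $x\in\R^{2,k-1}$. The base point is obtained from $[x]$ by the imaginary flow of the transvection $\xi'$. So it is $[x+iy]$ with $0<\langle y,y\rangle<1$. By Section 2, pseudoconvexity gives \eqref{sign}, and $M$ is of type (C).

{\it Case} (d2). The space $\g_{-1}$ consists of $\f_{-1}$, of two-dimensional $\sll_2$-modules, and of trivial modules with $h'=\pm1$. On the first two parts $h'=0$. The value $-1$ is excluded by (C3). So for $j\in\HH$, the eigenvalues of $h'$ on $\g^{\pm e_j}$ are 0 and 1.

Let $j\notin\HH$. Then $E_j$ lies in the nilradical, and so does $P_x$ for $x\in\g^{-e_j}$. Hence $\g^{-e_j}$ is a trivial $\sll_2$-module with $h'=1$. By (C4), the eigenvalues of $h'$ on $\g^{e_j}$ are among $-1,0,1$.

We exclude $-1$. By (C4) this eigenspace meets the nilradical trivially. So $B$ embeds it in the dual of $\g^{-e_j}$, and it is a trivial $\sll_2$-module. Let $w$ be the component in it of a vector of $\q^1$, and let $x\in\g^{-e_j}$. Then $[w,x]\in\C h'+\f_0^\C$. Up to terms of positive $h'$-weight, $[w,x]$ lies in $\q^0$. The description of $\fd$ shows that its $h'$-coefficient is zero. So $w=0$ by (C4), and the eigenspace vanishes by (C2) and (C3).

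Thus $h'$ grades $\g=\g_{[0]}\oplus\g_{[1]}\oplus\R e$, with $\f\subset\g_{[0]}$. The ideal $\g_{[1]}\oplus\R e$ is a Heisenberg algebra. We have $\q=\q'\oplus\q_{[1]}$, where $\q'\subset\el_{[0]}\oplus\C e$ and $\q_{[1]}$ is a positive Lagrangian.

Let $X$ be the quotient of $Z$ by the complexified Heisenberg ideal. The Lagrangians $\q_{[1]}$ define an equivariant holomorphic map $\tau$ from $X$ to the Siegel half-space. The CR-algebra $(\g_{[0]}\oplus\R e,\q')$ defines a hypersurface $M'=\{\im w=\varphi(x)\}$. Adding $(\im\zeta)^t(\im\tau)^{-1}\im\zeta$ to $\varphi$ gives a hypersurface whose CR-algebra at $\zeta=0$ is $(\g,\q)$.

It remains to identify $M'$. Divide the centralizer of $e$ in $\g_{[0]}$ by its largest ideal in $\ker\theta$. This ideal contains the radical, so the quotient is the Lie algebra of a semisimple group $G_0$. Only indices from $\HH$ survive in it. Complete $\langle h',e\rangle$ to a second copy of $\sll_2$, and $\langle t,e'-e\rangle$ to the diagonal copy. We are then in the situation of (d1), with $k=3$ and group $G_0\times\mathrm{SL}_2(\R)$. So $\varphi$ is pulled back from $X_0$, and $M$ is of type (D).

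This settles the case $\lambda=0$.

\head{The case $\lambda=-e_i$.}
We compare $M$ with a neighbouring orbit. Write $\q_*$ for the algebra $\q_0$ of Section 4. From now on let $A$ and $E$ be the sums over $j\ne i$ only, and define the grading and $\fc$ accordingly. Put $t=-A_i$.

Up to a compact ideal, the weights of $\gr\fc$ involve only $e_0$ and $e_i$. The algebra $\fd=\fc\cap\q_*$ consists of $W_{-i}$, $\R t$, a compact part and $\f^1$. Further,
\[
U=W_0\oplus\s^{e_i},\qquad V=\R\Theta\oplus W_i\oplus\R E_i .
\]
On $V$ the space $W_{-i}$ acts by all null rotations of weight 2 for a Lorentz form. The orbit $D\theta$ is open in the null cone, so $\fd$ acts conformally. It acts without trace, hence through $\so(1,k-1)$.

The functional $\theta'=\theta+E_i^*\in V^*$ is timelike. Let $\xi\in\fc$ be its Reeb element. For small $s<0$ put
\[
\q'=e^{-(i/2)\ad E}\,e^{is\ad\xi}\,\q_* .
\]
The first order expansion in Lemma \ref{curve}(ii) shows that $\q'\cap\fc^\C$ is strictly pseudoconvex, with upper endpoint $\q_*\cap\fc^\C$. So Lemma \ref{lor} applies.

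If $\rho>1$, the triple $(\g,\theta',\q')$ satisfies (C1)--(C5). This is read off from Proposition \ref{weights} and (PS), as follows. The form $\theta'(P_x)$ is positive on the weight spaces $e_0-e_j$ and $e_i-e_j$, and zero on $-e_j$. The space $\q_*\cap\el_1$ consists of half of each $(\s^{e_j})^\C$ and of all $(\s^{e_j-e_i})^\C$. The element $\xi$ maps $\s^{e_j-e_i}$ isomorphically onto $\s^{e_j+e_i}$, which gives (C2) for small $s<0$. All these weight spaces act faithfully on $W_{-j}$, which gives (C4).

Our algebra $\q$ arises from $\q'$ by replacing $s\xi$ with $-E_i/2$. Modulo $\f^1$, this is a limit of positive multiples of the conjugates $e^{r\ad t}s\xi$. We go through the cases once more.
\begin{itemize}
\item In case (a), both $\xi$ and a suitable lift $E_i$ lie in $\fb$. So the hypotheses of Lemma \ref{crit} pass from $\q'$ to $\q$, and $M$ is of type (B).
\item In cases (d1) and (d2), the decompositions found above hold for $\q$ as well. The vector $y$ is now a null vector. So $M$ is of type (C) or (D).
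\item In case (c), we have $\rho=1$ by (C3), and $\g=\fc$ is the isometry algebra of a noncompact symmetric space of rank one. The neighbouring orbits fill its maximal Grauert tube, apart from the symmetric space itself, and $M$ lies in the boundary. By \cite{BHH} this tube is a bounded symmetric domain of rank two, inside the compact dual on which $\el$ acts. The smooth boundary of such a domain is of type (B), by the Cayley transform.
\end{itemize}
Together with Propositions \ref{big} and \ref{two}, this completes the proof of Theorem \ref{main}. \qed

\head{Remark.}
In the proof, type (A) arises only when $\g$ has a centre, and types (C) and (D) only when $\g$ contains $\sll_2(\R)$. If neither happens, $M$ is affinely homogeneous in suitable coordinates. This applies in particular when $\g$ is solvable with trivial centre.

\head{Problems.}
\begin{itemize}
\item[(1)] Is every locally homogeneous pseudoconvex hypersurface of nondegeneracy order at least 3 of type (B)?
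\item[(2)] Determine the overlaps between the four families, and the equivalences within each of them.
\end{itemize}

\end{document}
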